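\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ch}{\check{\mathrm{C}}}
\newcommand{\cH}{\check{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}

\title[Alternating links, sublinks, and link Floer complexes]{Alternating links, sublinks, and the full link Floer complex}
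\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the full link Floer complex of a non-split alternating link, with any number of components, is determined by the multivariable Alexander polynomial, the signature, and a \v{C}ech complex glued from the Floer complexes of the proper sublinks. We compute this \v{C}ech complex for all Brunnian links: it sees exactly the parity of Milnor's triple linking number. Consequently, the link Floer complex of an alternating Brunnian link is determined by its Alexander polynomial and signature. For links with three unknotted components, we show that the sublinks can be glued in at most two ways.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The full link Floer complex $\CFL(L)$ of an oriented $n$-component link $L\subseteq S^3$ is a version of the invariant of Ozsv\'ath and Szab\'o \cite{OSLinks}. It is a finitely generated free complex over
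\[
R=\F[U_1,V_1,\dots,U_n,V_n],\qquad \F=\Z/2.
\]
If $L$ is non-split and alternating, then the generators of a minimal model of $\CFL(L)$ can be read off from the multivariable Alexander polynomial $\Delta_L$ and the signature $\sigma(L)$ \cite[Theorem~1.3]{OSLinks}. The differential is harder to find.

For an alternating knot, $\Delta_L$ and $\sigma(L)$ also determine the differential \cite{OSAlternating,Petkova}. For a link, the differential remembers the Floer complexes of all sublinks, and these need not be alternating. Ozsv\'ath and Szab\'o showed that for two components, the filtered homotopy type of $\widehat{\mathit{CFL}}(L)$ is determined by $\Delta_L$, $\sigma(L)$, the linking number and the complexes of the two components \cite{OSLinks}. See also the work of Y.~Liu on two-bridge links \cite{Liu}. This leaves the following problem.

\begin{question}\label{q:main}
Let $L$ be a non-split alternating link with three or more components. Can $\CFL(L)$ be recovered from $\Delta_L$, $\sigma(L)$ and the proper sublinks of $L$?
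\end{question}

Even the case of the Borromean rings $B$ is recent. Hendricks, Stoffregen and Zemke \cite{HSZ} computed $\CFL(B)$ as the unique non-trivial deformation of a free resolution of its homology. Their argument uses computer algebra and the fact that $B$ is an L-space link.

In this paper we answer Question~\ref{q:main} affirmatively for every number of components, provided that the complexes of the sublinks are given together with their gluing maps. We then study the gluing for two families of links.

\subsection{The sublink complex}

Inverting $U_i$ or $V_i$ in $\CFL(L)$ gives a stabilized copy of the complex of the link obtained by deleting the $i$-th component. We define the \emph{sublink complex} of $L$ to be the \v{C}ech complex
\[
\Ch(L)=\Big(\bigoplus_{x}\CFL(L)[x^{-1}]\to\bigoplus_{x<y}\CFL(L)[(xy)^{-1}]\to\cdots\Big),
\]
where $x,y,\dots$ range over the $2n$ variables. Up to homotopy equivalence and a grading shift, each summand depends only on a proper sublink of $L$. We regard $\Ch(L)$ as a graded $dg$-module over $R$, up to quasi-isomorphism.

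\begin{thm}\label{thm:alternating}
Let $L$ be a non-split alternating link with $n\ge 2$ components. Then $\CFL(L)$ is determined up to homotopy equivalence by $\Delta_L$, $\sigma(L)$ and $\Ch(L)$. It is the direct sum of a complex which depends only on $\sigma(L)$ and $\Ch(L)$, and of shifted copies of the Koszul complex of $U_1,V_1,\dots,U_n,V_n$.
\end{thm}

The Koszul complexes play the role of the square summands in the complex of an alternating knot. The proof views a complex with linear differential as a module over an exterior algebra, an idea which goes back to Bernstein, Gelfand and Gelfand \cite{BGG} and to Carlsson \cite{Carlsson}.

\subsection{Brunnian links}

Recall that a link is \emph{Brunnian} if all of its proper sublinks are unlinks. For a three-component Brunnian link, we write $\mu(L)$ for Milnor's triple linking number.

\begin{thm}\label{thm:Brunnian}
Let $L$ be a Brunnian link with $n\ge 3$ components, not necessarily alternating. If $n=3$ and $\mu(L)$ is odd, then $\Ch(L)\simeq\Ch(B)$, and this is not the sublink complex of the unlink. In all other cases, $L$ has the same sublink complex as the $n$-component unlink.
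\end{thm}

\begin{cor}\label{cor:alt-Brunnian}
The link Floer complex of a non-split alternating Brunnian link with at least three components is determined by its multivariable Alexander polynomial and its signature.
\end{cor}

Explicit models are given in Theorem~\ref{thm:models}. Following \cite{BLZ}, we call $\CFL(L)$ \emph{formal} if it is homotopy equivalent to a free resolution of its homology. It is shown in \cite{HSZ} that $\CFL(B)$ is not formal. Our argument identifies the obstruction.

\begin{cor}\label{cor:nonformal}
If $L$ is a three-component Brunnian link and $\mu(L)$ is odd, then $\CFL(L)$ is not formal.
\end{cor}

To bring in $\mu(L)$, we compare the link surgery formula \cite{MOSurgery} with Lidman's computation of $\mathit{HF}^\infty$ \cite{Lidman}. Gorsky, Lidman, Liu and Moore \cite{GLLM} used such a comparison earlier to relate triple linking numbers to $d$-invariants.

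\subsection{Links with three unknotted components}

Our last result allows arbitrary linking numbers and arbitrary two-component sublinks with unknotted components.

\begin{thm}\label{thm:two}
Consider the links with three unknotted components which have prescribed linking numbers, and whose two-component sublinks have prescribed link Floer complexes. At most two sublink complexes occur among these links. Hence at most two link Floer complexes occur among those which are non-split and alternating, with prescribed Alexander polynomial and signature.
\end{thm}

This applies, for example, to all three-bridge links with three components. By Theorem~\ref{thm:Brunnian}, the bound on the number of sublink complexes is sharp.

We do not settle the strongest reading of Question~\ref{q:main}, in which the gluing maps are omitted from the data. Corollary~\ref{cor:alt-Brunnian} does so for Brunnian links, and Theorem~\ref{thm:two} does so up to a twofold ambiguity for links with three unknotted components. The following remains open.

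\begin{question}
Are there two non-split alternating links with the same Alexander polynomial, signature, and Floer complexes of proper sublinks, but with different link Floer complexes?
\end{question}

\subsection{Structure of the paper}

Section~\ref{sec:algebra} contains the algebra of \v{C}ech complexes and thin complexes. In Section~\ref{sec:alternating} we deduce Theorem~\ref{thm:alternating}. We prove Theorem~\ref{thm:two} in Section~\ref{sec:three} and Theorem~\ref{thm:Brunnian} in Section~\ref{sec:Brunnian}. Section~\ref{sec:computations} describes the complexes and the $h$-functions of alternating Brunnian links.

\section{Algebraic background}\label{sec:algebra}

\subsection{Complexes}

Write $\m\subseteq R$ for the ideal generated by the variables. We give $R$ a bigrading $(\delta,A)$ by declaring that each variable has $\delta=-1$, and that $A(V_i)=-A(U_i)$ is the $i$-th unit vector. A \emph{complex} is a $\Z\times(\frac12\Z)^n$-graded $R$-module with an $R$-linear differential of bidegree $(-1,0)$. The word \emph{degree} refers to $\delta$, and $Y\{k\}$ denotes $Y$ with degrees raised by $k$. All equivalences preserve the bigrading.

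A complex is \emph{finite} if it is finitely generated and free over $R$. A finite complex is \emph{thin of level $d$} if it has a basis in degree $d$. Such a complex has the form
\[
R\otimes_\F M,\qquad \partial=\sum_x x\otimes\xi_x,
\]
where $x$ ranges over the variables. The equation $\partial^2=0$ says that the $\xi_x$ commute and square to zero. Thus $M$ is an Alexander graded module over the exterior algebra $\Lambda$ on the $\xi_x$. Bigrading preserving chain maps between thin complexes of the same level are the same as graded $\Lambda$-module maps. The module $M=\Lambda$ gives the Koszul complex of all $2n$ variables.

Every finite complex is the sum of a contractible complex and a complex $C$ with $\partial C\subseteq\m C$. We can filter $C$ first by the degrees of its generators, and then by the socle series of the resulting $\Lambda$-modules. The subquotients are free and have zero differential. It follows that for finite $C$, the functors $C\otimes_R-$ and $\Hom_R(C,-)$ preserve quasi-isomorphisms.

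\subsection{The \v{C}ech complex}

Order the variables. For a set $I$ of variables, let $x_I$ be their product. For a complex $Y$, set
\[
\Gamma Y=\bigoplus_{I}Y[x_I^{-1}]\{-|I|\},\qquad \Ch Y=\bigoplus_{I\ne\emptyset}Y[x_I^{-1}]\{1-|I|\}.
\]
In both cases the differential is the sum of the internal differential and the localization maps which add one variable to $I$. There is a natural map $Y\to\Ch Y$ and an exact sequence
\begin{equation}\label{eq:les}
H_k(\Gamma Y)\to H_k(Y)\to H_k(\Ch Y)\to H_{k-1}(\Gamma Y).
\end{equation}
The following facts are immediate from the definitions.
\begin{enumerate}
\item[(C1)] If some variable acts invertibly on $Y$, then $\Gamma Y$ is acyclic. Hence $Y\to\Ch Y$ is a quasi-isomorphism whenever $Y$ has a finite filtration with such subquotients. For any $Y$, the map $Y\to \Ch Y$ becomes a quasi-isomorphism after inverting any variable.
\item[(C2)] If $Y\to Y'$ is a quasi-isomorphism after inverting any one variable, then $\Ch Y\to\Ch Y'$ is a quasi-isomorphism.
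\end{enumerate}

\begin{lem}\label{lem:criterion}
Let $C$ and $C'$ be finite complexes, and let $D=\Hom_R(C,C')$. Then $\Ch C\simeq\Ch C'$ if and only if there is a cycle of bidegree $(0,0)$ in $\Ch D$ whose component in $D[x^{-1}]$ is a quasi-isomorphism for each variable $x$.
\end{lem}

\begin{proof}
We have $\Ch D=\Hom_R(C,\Ch C')$. By (C1), the projection $\Ch C'\to C'[x^{-1}]$ is a quasi-isomorphism after inverting $x$. So a cycle as in the statement is the same as a chain map $C\to\Ch C'$ which is a quasi-isomorphism after inverting any variable. Such a map gives quasi-isomorphisms $\Ch C\to\Ch\Ch C'\leftarrow\Ch C'$, by (C2) and (C1). Conversely, since $C$ is finite, the composite $C\to\Ch C\simeq\Ch C'$ is represented by a chain map, which has the required property.
\end{proof}

Filtering $\Ch Y$ by $p=|I|-1$ gives the \emph{\v{C}ech spectral sequence}
\[
E_2^p=\cH^p(H_*(Y))\Longrightarrow H_*(\Ch Y).
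\]
Here $\cH^0(N)$ consists of the families of elements of the modules $N[x^{-1}]$ which agree in each $N[(xy)^{-1}]$. For $p\ge1$, $\cH^p(N)$ is the local cohomology module $H^{p+1}_\m(N)\{-p\}$. The differential $d_r$ is $R$-linear, raises $p$ by $r$, and has bidegree $(-1,0)$. By the \v{C}ech cup product, a pairing $Y_1\otimes_R Y_2\to Y_3$ induces a pairing of spectral sequences which satisfies the Leibniz rule.

\subsection{Thin complexes}

\begin{lem}\label{lem:range}
If $C$ is thin of level $d$, then $H_k(C)\to H_k(\Ch C)$ is bijective for $k<d$ and surjective for $k=d$.
\end{lem}

\begin{proof}
The complex $\Gamma R$ maps quasi-isomorphically onto $H^{2n}_\m(R)\{-2n\}$. This module is spanned by the monomials in which every exponent is negative, so it lies in degrees $\ge0$. Therefore $\Gamma C=C\otimes_R\Gamma R$ has no homology in degrees less than $d$. Now use \eqref{eq:les}.
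\end{proof}

Two thin complexes of the same level are \emph{stably isomorphic} if the corresponding $\Lambda$-modules become isomorphic after adding free modules.

\begin{prop}\label{prop:thin}
Let $C$ and $C'$ be thin of the same level, and suppose that $\Ch C\simeq\Ch C'$. Then $C$ and $C'$ are stably isomorphic. If they also have the same number of generators in each Alexander grading, then they are isomorphic.
\end{prop}

\begin{proof}
Write $C=R\otimes M$ and $C'=R\otimes M'$. The complex $D=\Hom_R(C,C')$ is thin of level $0$. By Lemma~\ref{lem:range}, the class from Lemma~\ref{lem:criterion} lifts to $H_0(D)$. This gives a $\Lambda$-module map $f\colon M\to M'$ which induces a quasi-isomorphism after inverting any variable.

Extend $f$ to a surjection $M\oplus P\to M'$, where $P$ is a finitely generated free $\Lambda$-module, and let $N$ be its kernel. The Koszul complex is acyclic after inverting any variable. Hence the same is true of $R\otimes N$, and so $\Ch(R\otimes N)$ is acyclic. If $d$ is the common level, then Lemma~\ref{lem:range} gives $H_{d-1}(R\otimes N)=0$.

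On the other hand, $R\otimes N$ is obtained by applying $\Hom_\Lambda(-,N)$ to the minimal resolution of $\F$ over $\Lambda$. Thus $\Ext^1_\Lambda(\F,N)=H_{d-1}(R\otimes N)=0$. Since $\Lambda$ is a finite dimensional local self-injective algebra, $N$ is injective and free. Therefore
\[
M\oplus P\cong M'\oplus N.
\]
If $M$ and $M'$ have the same graded dimension, then so do the free modules $P$ and $N$. Then $P\cong N$, and $M\cong M'$ by the Krull--Schmidt theorem.
\end{proof}

\subsection{A complete intersection}\label{sub:S}

Suppose $n\ge2$. Set $U=U_1V_1$ and $f_i=U_1V_1+U_iV_i$, and let
\[
S=R/(f_2,\dots,f_n).
\]
This is a complete intersection domain of dimension $n+1$. For $s\in\Z^n$, put $\|s\|=\sum|s_i|$. The part of $S$ in Alexander grading $s$ is a free $\F[U]$-module on one monomial, of degree $-\|s\|$.

Let $\cU$ be the Koszul complex of $f_2,\dots,f_n$, which is a free resolution of $S$. It is the exterior algebra over $R$ on generators $\theta_2,\dots,\theta_n$ of bidegree $(-1,0)$. Its differential is $\sum f_i\theta_i^*$, where the contraction $\theta_i^*$ has bidegree $(1,0)$.

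\begin{lem}\label{lem:cohomology-S}
We have $\cH^0(S)=S$, and $\cH^p(S)=0$ for $p\ne0,n$. In Alexander grading $s$, the module $\cH^n(S)$ has dimension one in each of the degrees $\|s\|+2j-n$ with $j\ge1$, and vanishes in all other degrees.
\end{lem}

\begin{proof}
The ring $S$ is Gorenstein, with $a$-invariant $2(n-1)-2n=-2$. Each $f_i$ has Alexander grading zero, as does the product of all the variables. By graded local duality \cite[Section~3.6]{BH}, the only non-zero local cohomology module is $H^{n+1}_\m(S)$, and it is the graded dual of $S$ with socle in bidegree $(2,0)$.
\end{proof}

\section{Alternating links}\label{sec:alternating}

\subsection{Background on link Floer homology}

Links are oriented and their components $K_1,\dots,K_n$ are ordered. The differential of $\CFL(L)$ weights a disk by $\prod U_i^{n_{w_i}}V_i^{n_{z_i}}$. We normalize the Maslov gradings as in \cite[Remark~4.1]{BLZ}, so that the generator of $\mathit{HF}^-(S^3)$ has grading zero for any number of basepoints. With $\delta=\frac12(\gr_w+\gr_z)$, the complex $\CFL(L)$ is finite in the sense of Section~\ref{sec:algebra}. We write $\Ch(L)$ for $\Ch\,\CFL(L)$.

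We use the following standard properties.
\begin{enumerate}
\item[(F1)] Multiplication by each $f_i$ on $\CFL(L)$ is null-homotopic over $R$. In particular, the homology is an $S$-module.
\item[(F2)] The complex of the unlink is homotopy equivalent to $\cU$.
\item[(F3)] If $x\in\{U_i,V_i\}$ and $j\ne i$, then
\[
\CFL(L)[x^{-1}]\simeq\Cone\Big(U_iV_i+U_jV_j\ \text{ acting on }\ \CFL(L\setminus K_i)\otimes_\F\F[U_i,V_i,x^{-1}]\Big),
\]
up to a grading shift which depends only on the linking numbers, and vanishes when they do.
\item[(F4)] If $L$ is non-split and alternating and $n\ge2$, then $\CFL(L)$ is homotopy equivalent to a thin complex of level $(\sigma(L)-n+1)/2$. The number of generators in Alexander grading $s$ is the absolute value of the coefficient of $t^s$ in $\prod(t_i^{1/2}-t_i^{-1/2})\cdot\Delta_L$.
\end{enumerate}
For (F1)--(F3), see \cite{OSLinks,MOSurgery,ZemBordered}. To obtain (F3), rescale the generators by powers of $x$ so that they all have the same grading $A_i$. The differential then involves $U_i$ and $V_i$ only through their product. It becomes the differential of a diagram for $L\setminus K_i$ with one extra free basepoint, and the free stabilization formula applies. Property (F4) is \cite[Theorem~1.3]{OSLinks}.

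\subsection{Proof of Theorem~\ref{thm:alternating}}

By (F4), we may assume that $\CFL(L)=R\otimes M$ is thin. Its level is determined by $\sigma(L)$, and the graded dimension of $M$ is determined by $\Delta_L$. The first claim follows from Proposition~\ref{prop:thin}.

Write $M$ as the sum of a free module and a module $M_0$ with no free summand. By Proposition~\ref{prop:thin} and the Krull--Schmidt theorem, $M_0$ depends only on $\sigma(L)$ and $\Ch(L)$. The free summand contributes copies of the Koszul complex. \qed

\begin{rem}
Only (F4) was used. Hence all of our results on alternating links also hold for quasi-alternating links, by \cite{MOQuasi}.
\end{rem}

\section{Links with three unknotted components}\label{sec:three}

In this section we prove Theorem~\ref{thm:two}. Let $n=3$, and let $C$ and $C'$ be the complexes of two links in the family considered there. Set $D=\Hom_R(C,C')$. By (F3), for each variable $x$ there is a homotopy equivalence
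\[
\varphi_x\colon C[x^{-1}]\to C'[x^{-1}].
\]
We will show that these can be made to agree on overlaps, and that there is a single further obstruction to gluing them.

We refer to $i$ as the \emph{index} of $U_i$ and $V_i$. A superscript $\infty$ means that all variables have been inverted. By (F1), $H_*(D)$ is an $S$-module, so $H_*(D^\infty)=H_*(D)[(U_iV_i)^{-1}]$ for each $i$.

\subsection{The obstruction group}

\begin{lem}\label{lem:group}
For distinct variables $x$ and $y$, the module $H_*(D)[(xy)^{-1}]$ injects into $H_*(D^\infty)$. The module $\cH^p(H_*(D))$ vanishes for $p=2$ and $p\ge4$. For $p=3$, it has dimension one in bidegree $(-1,0)$.
\end{lem}

\begin{proof}
The first claim is clear if $x$ and $y$ have the same index, so suppose that their indices differ. The remaining component is an unknot. Applying (F3) twice, we see that $C[(xy)^{-1}]$ is equivalent to a shift of $\cU[(xy)^{-1}]$. Using $\varphi_x$, we obtain
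\begin{equation}\label{eq:edge}
H_*(D)[(xy)^{-1}]\cong H_*(\Hom_R(\cU,\cU))[(xy)^{-1}]=S[(xy)^{-1}]\otimes_\F E,
\end{equation}
where $E$ is spanned by $1$, $\theta_2^*$, $\theta_3^*$ and $\theta_2^*\theta_3^*$. This proves the first claim.

Let $W_{xy}\subseteq H_*(D^\infty)$ be the part of \eqref{eq:edge} in Alexander grading zero. If $z$ is a variable of the third index, then the parts of $S[(xy)^{-1}]$ and $S[(xyz)^{-1}]$ in Alexander grading zero both equal $\F[U]$. So inverting $z$ does not change $W_{xy}$, and $W_{xy}=W_{xz}=W_{yz}$. It follows that all of the $W_{xy}$ are equal. The $S$-submodule $N\subseteq H_*(D^\infty)$ which they generate is isomorphic to $S\otimes E$.

Let $N'$ be the image of $H_*(D)$ in $H_*(D^\infty)$. The three modules
\[
\ker(H_*(D)\to N'),\qquad (N+N')/N,\qquad (N+N')/N'
\]
are finitely generated, and vanish after inverting any two distinct variables. They are therefore supported on the coordinate axes, and have no local cohomology above cohomological degree one. Hence $H^i_\m(H_*(D))\cong H^i_\m(N)$ for $i\ge3$. In other words,
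\[
\cH^p(H_*(D))\cong\cH^p(S)\otimes E\quad\text{for }p\ge2.
\]
The basis of $E$ has degrees $0,1,1,2$, so Lemma~\ref{lem:cohomology-S} completes the proof.
\end{proof}

\subsection{Matching the local equivalences}

\begin{lem}\label{lem:section}
The maps $\varphi_x$ can be chosen so that their homotopy classes define an element $\varphi\in\cH^0(H_*(D))$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:group}, it suffices to arrange that all $\varphi_x$ have the same class in $H_*(D^\infty)$. The complex $C^\infty$ is equivalent to a shift of $\cU^\infty$. Its homotopy classes of endomorphisms of bidegree $(0,0)$ are spanned by $1$ and $\nu=U\theta_2^*\theta_3^*$, so its only automorphisms are $1$ and $1+\nu$. It is thus enough to find, for each $x$, a self-equivalence of $C[x^{-1}]$ which induces $1+\nu$.

We use the basepoint maps of \cite{Sarkar,ZemQuasi}. For a variable $y$, let $\Phi_y$ be the formal derivative of the matrix of $\partial$ with respect to $y$. Differentiating $\partial^2=0$ shows that $\Phi_y$ is a chain map, and taking the divided second derivative shows that $\Phi_y^2\simeq0$. Differentiating $\partial g=g\partial$ shows that $\Phi_y$ commutes up to homotopy with every chain map $g$ between finite complexes. All of this remains true after inverting variables.

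Let $x$ have index $i$, let $\bar x$ be the other variable of index $i$, and choose $j\ne i$. The map
\[
\alpha=1+x^{-1}V_j\,\Phi_{\bar x}\Phi_{V_j}
\]
on $C[x^{-1}]$ has bidegree $(0,0)$ and satisfies $\alpha^2\simeq1$. By naturality, we may compute its action on $C^\infty$ in the model $\cU^\infty$. Put $\theta_1^*=\theta_2^*+\theta_3^*$. On $\cU$ we have $\Phi_{\bar x}=x\theta_i^*$ and $\Phi_{V_j}=U_j\theta_j^*$. Thus $\alpha=1+U_jV_j\theta_i^*\theta_j^*\simeq1+\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Choose $\varphi$ as in Lemma~\ref{lem:section}. By Lemma~\ref{lem:group}, the only differential of the \v{C}ech spectral sequence which can be non-zero on $\varphi$ is $d_3$, and $d_3\varphi$ lies in a vector space of dimension at most one. If $d_3\varphi=0$, then $\Ch C\simeq\Ch C'$ by Lemma~\ref{lem:criterion}. The homotopy inverses of the $\varphi_x$ also agree on overlaps, and the resulting element also survives to $E_3$. Hence composition with $\varphi$ induces isomorphisms of $E_3$ pages.

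Let $C''$ be the complex of a third link in the family, and choose $\psi$ in the same way for the pair $(C',C'')$. Suppose that $d_3\varphi$ and $d_3\psi$ are both non-zero. In the identity
\[
d_3(\psi\varphi)=(d_3\psi)\varphi+\psi(d_3\varphi),
\]
both terms on the right are then non-zero elements of an $\F$-vector space of dimension at most one. So they cancel, and $\Ch C\simeq\Ch C''$. We conclude that among any three links in the family, two have the same sublink complex. The last claim follows from Theorem~\ref{thm:alternating}. \qed

\section{Brunnian links}\label{sec:Brunnian}

Throughout this section, $L$ is a Brunnian link with $n\ge3$ components, and $C=\CFL(L)$. Note that all linking numbers of $L$ vanish.

\subsection{An invariant with values in $\F$}\label{sub:kappa}

By (F2) and (F3), we have $H_*(C)[x^{-1}]\cong S[x^{-1}]$ for each variable $x$. These isomorphisms are compatible, because $1$ is the only non-zero element of bidegree $(0,0)$ in each $S[x_I^{-1}]$. By Lemma~\ref{lem:cohomology-S}, the \v{C}ech spectral sequence of $C$ has only one possible differential,
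\[
d_n\colon S\to\cH^n(S).
\]
It is determined by $d_n(1)$, which has bidegree $(-1,0)$. In this bidegree, $\cH^n(S)$ is $\F$ for $n$ odd and zero for $n$ even.

\begin{define}
We set $\kappa(L)=0$ if $d_n(1)=0$, and $\kappa(L)=1$ otherwise.
\end{define}

The module $\cH^n(S)$ is $U$-torsion. Hence $\kappa(L)=0$ if and only if $H_*(\Ch C)$ has a class of bidegree $(0,0)$ which is not $U$-torsion. In particular, $\kappa(L)$ depends only on $\Ch(L)$.

\begin{prop}\label{prop:kappa-zero}
We have $\Ch C\simeq\Ch\,\cU$ if and only if $\kappa(L)=0$.
\end{prop}

\begin{proof}
The unlink has $\kappa=0$, which gives one implication. Suppose that $\kappa(L)=0$, and choose $y\in H_0(\Ch C)$ whose image in each $S[x^{-1}]$ is $1$.

Let $\cU_k$ be the Koszul complex of $f_2,\dots,f_k$, so that $\cU_1=R$ and $\cU_n=\cU$. Since $\cU_{k+1}$ is the cone of $f_{k+1}$ on $\cU_k$, a chain map $g\colon\cU_k\to\Ch C$ extends to $\cU_{k+1}$ whenever $f_{k+1}g$ is null-homotopic. This always holds, because the null-homotopy in (F1) induces one on $\Ch C$. We thus obtain a chain map $\cU\to\Ch C$ which sends $1$ to a representative of $y$. It is a quasi-isomorphism after inverting any variable, so Lemma~\ref{lem:criterion} applies.
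\end{proof}

\subsection{A cubical description}

To compute $\kappa$, we replace the \v{C}ech complex by a smaller one. For $\tau\in\{0,+,-\}^n$, let $C_\tau$ be obtained from $C$ by inverting $V_i$ when $\tau_i=+$ and $U_i$ when $\tau_i=-$. Let $|\tau|$ be the number of non-zero entries, and set
\[
Q=\bigoplus_\tau C_\tau\{-|\tau|\}=C\otimes_R\bigotimes_{i=1}^n\big(R\to R[V_i^{-1}]\oplus R[U_i^{-1}]\big).
\]
Let $Q'$ be the subcomplex spanned by the $C_\tau$ with $\tau\ne0$. Then $Q$ is the cone of a map $\varepsilon\colon C\to Q'$ of degree $-1$. Write $g$ for the non-zero class of bidegree $(0,0)$ in $H_*(C)[U^{-1}]$.

\begin{lem}\label{lem:cube}
We have $\kappa(L)=0$ if and only if $\varepsilon(g)$ is in the image of $H_*(Q')\to H_*(Q')[U^{-1}]$.
\end{lem}

\begin{proof}
Let $Y$ be the homotopy pullback of
\[
C[U^{-1}]\xrightarrow{\ \varepsilon\ }Q'[U^{-1}]\{1\}\longleftarrow Q'\{1\}.
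\]
The cone of the natural map $C\to Y$ is, up to a shift, the cone of $Q\to Q[U^{-1}]$. If we invert $U_i$ or $V_i$, then the $i$-th tensor factor of $Q$ becomes homotopy equivalent to a shift of $R[(U_iV_i)^{-1}]$. By (F1), $U$ then acts invertibly on homology. Hence $C\to Y$ is a quasi-isomorphism after inverting any variable.

The complex $Y$ is built from finitely many pieces, on each of which some variable is invertible. By (C2) and (C1), we have $\Ch C\simeq\Ch Y\simeq Y$. Therefore $\kappa(L)=0$ if and only if $g$ is in the image of $H_*(Y)$. The claim now follows from the Mayer--Vietoris sequence of the pullback.
\end{proof}

For the rest of this section, we restrict $C_\tau$ and $Q'$ to Alexander grading zero, and view them as complexes over $\F[U]$. For $\tau\ne0$, the homology of $C_\tau$ is $\F[U]$, generated in degree zero. The localization maps between these groups are isomorphisms.

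Filter $Q'$ by $|\tau|$. The $E_1$ page is the simplicial cochain complex of the boundary of the $n$-dimensional cross-polytope, shifted by one, with coefficients in $\F[U]$. So $E_2$ is freely generated by a class $e$ of degree $-1$ with $|\tau|=1$, and a class $\omega$ of degree $-n$ with $|\tau|=n$. The class $e$ is the sum of the $2n$ generators with $|\tau|=1$, and $\omega$ is represented by any one generator with $|\tau|=n$.

Since $n\ge3$, this page is zero in degree $-2$. Hence $e$ survives, and
\[
H_*(Q')=\F[U]\,e\oplus\F[U]\,\omega.
\]
The class $\varepsilon(g)$ has degree $-1$ and leading term $e$. By Lemma~\ref{lem:cube}, for odd $n$ we have
\begin{equation}\label{eq:epsilon}
\varepsilon(g)=e+\kappa(L)\,U^{-(n-1)/2}\,\omega.
\end{equation}

\subsection{The link surgery formula}

Let $S^3_0(L)$ denote zero-surgery on every component of $L$, and let $\mathfrak s_0$ be its torsion $\mathrm{Spin}^c$ structure. We recall the surgery formula of Manolescu and Ozsv\'ath \cite{MOSurgery} for $(S^3_0(L),\mathfrak s_0)$, using a basic system of hyperboxes. Its translation into the language of localizations is explained in \cite{ZemBordered}.

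For each word $w\in\{0,+,-,\times\}^n$ there is a graded complex $\mathfrak A(w)$ over $\F[U]$. It is the generalized Floer complex of the sublink of components with $w_i\ne\times$, with Alexander parameters $0$, $+\infty$ or $-\infty$ as specified by $w$. If $\times$ does not occur in $w$, then $\mathfrak A(w)=C_w$. There are two kinds of maps.
\begin{enumerate}
\item[(S1)] The projection maps $I$ change a letter $0$ to $+$ or $-$. They are commuting chain maps of degree zero. On the complexes $C_w$, they are the localization maps.
\item[(S2)] For each set $P$ of positions occupied by signs, a descent map $D_P$ of degree $|P|-1$ changes those letters to $\times$. Here $D_\emptyset$ is the differential. These maps commute with the maps $I$ at the other positions, and satisfy
\[
\sum_{P_1\sqcup P_2=P}D_{P_2}D_{P_1}=0.
\]
When $|P|=1$, the map $D_P$ is a quasi-isomorphism.
\end{enumerate}
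The surgery complex is $\mathcal C=\bigoplus_{w\in\{0,\times\}^n}\mathfrak A(w)$. Its differential is the sum of the maps $D_P\circ I$, over all sets $P$ of positions occupied by $0$, and all ways $I$ of changing those letters to signs. By \cite[Theorem~1.1]{MOSurgery}, the completion of $H_*(\mathcal C)$ is $\mathbf{HF}^-(S^3_0(L),\mathfrak s_0)$.

Lidman \cite{Lidman} proved that for a torsion $\mathrm{Spin}^c$ structure on a closed 3-manifold $Z$, the group $\mathit{HF}^\infty$ over $\F$ is the homology of $\Lambda^*H^1(Z;\Z)\otimes\F[U,U^{-1}]$ with respect to contraction with the triple cup product form. For $S^3_0(L)$, this form is given by the triple linking numbers of $L$ \cite{Turaev}. Consequently,
\begin{equation}\label{eq:rank}
\operatorname{rank}_{\F[U]}H_*(\mathcal C)=
\begin{cases}
6&\text{if $n=3$ and $\mu(L)$ is odd,}\\
2^n&\text{otherwise.}
\end{cases}
\end{equation}

To compare $\mathcal C$ with $Q$, we subdivide it. Let $\cX$ be the sum of the complexes $\mathfrak A(w)$ over all words $w\in\{0,+,-,+',-',\times\}^n$, where primes are ignored in forming $\mathfrak A(w)$. Let $\dim w$ be the number of letters $+'$, $-'$ and $\times$ in $w$, and lower the degrees of $\mathfrak A(w)$ by $\dim w$. The differential of $\cX$ is the sum of
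\begin{itemize}
\item the maps $I$ which change one letter $0$ to $+'$ or $-'$;
\item the identity maps which change one $+$ to $+'$, or one $-$ to $-'$;
\item the maps $D_P$, for all sets $P$ of positions occupied by unprimed signs.
\end{itemize}
It squares to zero by (S1) and (S2).

\begin{lem}\label{lem:subdivide}
The complexes $\mathcal C$ and $\cX$ are quasi-isomorphic.
\end{lem}

\begin{proof}
For $a\in\mathfrak A(w)\subseteq\mathcal C$, let $j(a)$ be the sum of the elements $I(a)$, over all ways of changing some, possibly none, of the letters $0$ of $w$ to unprimed signs. In $\partial j(a)$, the terms with a primed letter cancel in pairs, one arising from $I$ and one from an identity map. The remaining terms add up to $j(\partial a)$, since the maps $D_P$ commute with the maps $I$. So $j$ is a chain map.

Filter both complexes by the number of letters $\times$. On the associated graded complexes, projection onto the words in $\{0,\times\}^n$ is a left inverse of $j$. Filter the kernel of this projection by the number of letters $0$. Each subquotient is a sum of cones of identity maps, so the kernel is acyclic.
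\end{proof}

\begin{prop}\label{prop:kappa}
If $n=3$, then $\kappa(L)\equiv\mu(L)\pmod2$. If $n\ge4$, then $\kappa(L)=0$.
\end{prop}

\begin{proof}
We may assume that $n$ is odd. Let $\cX'\subseteq\cX$ be the subcomplex spanned by the words other than $0\cdots0$. The words in $\cX'$ which use only $0$, $+'$ and $-'$ span a subcomplex equal to $Q'$. Write $\iota\colon Q'\to\cX'$ for the inclusion. Then $\cX$ is the cone of $\iota\circ\varepsilon$.

Give the circle a cell structure with vertices $0$, $+$ and $-$, an edge $+'$ from $0$ to $+$, an edge $-'$ from $0$ to $-$, and an edge $\times$ from $+$ to $-$. The words are then the cells of the torus $T^n$. Let $v$ be the vertex $0\cdots0$. For $w\ne v$, the homology of $\mathfrak A(w)$ is $\F[U]$, generated in degree zero. The maps $I$, and the maps $D_P$ with $|P|=1$, induce isomorphisms between these groups. Hence the filtration of $\cX'$ by $\dim w$ gives a spectral sequence with
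\[
E_2^p=H^p(T^n,v;\F)\otimes\F[U],
\]
generated in degree $-p$. This page has rank $2^n-1$.

Only $E_2^1$ contributes to $H_{-1}(\cX')$. The leading term of $\iota(e)$ is the coboundary of $v$, which is zero in $H^1(T^n,v;\F)$. Therefore $\iota(e)=0$. The class $\iota(\omega)$ is represented by the generator of $E_2^n$. By \eqref{eq:epsilon},
\begin{equation}\label{eq:connecting}
\iota\varepsilon(g)=\kappa(L)\,U^{-(n-1)/2}\,\iota(\omega)\in H_*(\cX')[U^{-1}].
\end{equation}
The rank of $H_*(\cX)$ is one more than that of $H_*(\cX')$ if the class \eqref{eq:connecting} vanishes, and one less otherwise.

Suppose that $n\ge5$. By \eqref{eq:rank} and Lemma~\ref{lem:subdivide}, $H_*(\cX)$ has rank $2^n$. This forces $H_*(\cX')$ to have rank $2^n-1$ and the class \eqref{eq:connecting} to vanish. The first statement implies that the spectral sequence degenerates, so $\iota(\omega)$ is not $U$-torsion. The second then gives $\kappa(L)=0$.

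Suppose that $n=3$. The only possible differential is $d_2\colon E_2^1\to E_2^3$. It vanishes, since both groups lie in odd degrees. Thus $H_*(\cX)$ has rank $8-2\kappa(L)$, and the claim follows from \eqref{eq:rank}.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:Brunnian}]
By Propositions~\ref{prop:kappa-zero} and~\ref{prop:kappa}, $\Ch(L)$ differs from the sublink complex of the unlink exactly when $n=3$ and $\mu(L)$ is odd. In that case $L$, $B$ and the unlink belong to one family in Theorem~\ref{thm:two}. Since $\mu(B)=\pm1$, neither $L$ nor $B$ has the sublink complex of the unlink. Hence $\Ch(L)\simeq\Ch(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt-Brunnian}]
For $n=3$, the coefficient of $z^4$ in the Conway polynomial is $\pm\mu(L)^2$ \cite{Cochran}. So $\Delta_L$ determines the parity of $\mu(L)$. Now apply Theorems~\ref{thm:Brunnian} and~\ref{thm:alternating}.
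\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonformal}]
If $C$ is formal, then it is quasi-isomorphic to $H_*(C)$ with zero differential. Its \v{C}ech spectral sequence then degenerates at $E_2$, so $\kappa(L)=0$. By Proposition~\ref{prop:kappa}, $\mu(L)$ is even.
\end{proof}

\section{Computations}\label{sec:computations}

In this section, $L$ is a non-split alternating Brunnian link with $n\ge3$ components and signature $\sigma$. We replace $\CFL(L)$ by its thin model, which has level $d=(\sigma-n+1)/2$.

\subsection{Models for the complexes}

Let $\Omega$ be the minimal free resolution of $\m$. It is a truncated Koszul complex, and is thin of level $-1$. Its dual $\Omega^{-1}=\Hom_R(\Omega,R)$ is thin of level $1$. Taking tensor powers, we obtain a thin complex $\Omega^k$ of level $-k$ for each $k\in\Z$.

Let $G$ be the minimal free resolution of $\m^{n-1}S$ over $R$. The regularity of $S$ is $n-1$, so this resolution is linear \cite{EG}. Thus $G$ is thin of level $1-n$. Finally, let $\mathcal B$ be the thin model of $\CFL(B)$. It has level $-1$ and $64$ generators, and its differential is written out in \cite[Theorem~1.1]{HSZ}.

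\begin{thm}\label{thm:models}
If $n=3$ and $\mu(L)$ is odd, then $\CFL(L)$ is stably isomorphic to $\mathcal B\otimes_R\Omega^{-\sigma/2}$. Otherwise, it is stably isomorphic to $G\otimes_R\Omega^{-(\sigma+n-1)/2}$.
\end{thm}

\begin{proof}
The natural maps $\Omega\to R\to\Omega^{-1}$ and $G\to S\leftarrow\cU$ are quasi-isomorphisms after inverting any variable. By (C2), tensoring a finite complex with $\Omega^k$ does not change its \v{C}ech complex, and $\Ch G\simeq\Ch\,\cU$. So in each case the stated complex is thin of level $d$, and its \v{C}ech complex is $\Ch(L)$ by Theorem~\ref{thm:Brunnian}. Apply Proposition~\ref{prop:thin}.
\end{proof}

To recover $\CFL(L)$ itself, remove the free summands of the corresponding $\Lambda$-module. Then add the unique collection of Koszul complexes which gives the ranks in (F4).

\subsection{The $h$-function}

For $s\in\Z^n$, define $h_L(s)$ by requiring that $-\|s\|-2h_L(s)$ be the largest degree of a class in $H_*(\CFL(L))$ which has Alexander grading $s$ and is not $U$-torsion. This function records the $d$-invariants of large surgeries on $L$.

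\begin{cor}
We have
\[
h_L(s)=\max\left(0,\left\lceil\frac{n-1-\sigma}{4}-\frac{\|s\|}{2}\right\rceil\right),
\]
with one exception. If $n=3$, $\mu(L)$ is odd and $s=0$, then the first argument of the maximum is $1$.
\end{cor}

\begin{proof}
The homology of $\CFL(L)$ vanishes above degree $d$. By Lemma~\ref{lem:range}, it surjects onto $H_*(\Ch(L))$ in degrees at most $d$, and by (C1) this map is an isomorphism after inverting $U$. So classes which are not $U$-torsion occur in exactly those bidegrees with $\delta\le d$ in which $\ker d_n\subseteq S$ is non-zero.

If $\kappa(L)=0$, then this kernel is $S$. If $\kappa(L)=1$, then $n=3$ and $d_3(1)$ spans the socle of $\cH^3(S)$, so the kernel is $\m S$. Thus $h_L(s)$ is the least $j\ge0$ such that $-\|s\|-2j\le d$, where the pair $(s,j)=(0,0)$ is excluded when $\kappa(L)=1$.
\end{proof}

\begin{example}
The link L10a140 is alternating and Brunnian. It has signature zero, and up to a unit and a reordering of the components,
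\[
\Delta=(t_1-1)(t_2-1)(t_3-1)(t_2t_3+1)^2.
\]
Hence $\mu=\pm2$. Its link Floer complex has $256$ generators and is stably isomorphic to $G\otimes_R\Omega^{-1}$. It has the same $h$-function as the Borromean rings, but a different sublink complex.
\end{example}

\end{document}
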